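\documentclass[]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\interior}{int}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ttwo}{\mathbb{T}^2}
\newcommand{\RPtwo}{\mathbb{R}P^2}
\newcommand{\Stwo}{\mathbb{S}^2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}

\title{Tiling surface-like boundaries of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
We give a short proof of the Beeker--Lazarovich classification of surface-like boundaries of hyperbolic groups, by cutting the boundary into pieces that are each bounded by one simple closed curve.
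\end{abstract}

\section{Introduction}

The surfaces found by Kahn and Markovic \cite{KM} in a closed hyperbolic 3-manifold give rise to a cubulation of its fundamental group \cite{BW}. Markovic \cite{Mar} showed that a hyperbolic group with boundary $\Stwo$ and a similar supply of surface subgroups is virtually a 3-manifold group. In \cite{BL18}, Beeker and Lazarovich replaced the assumption on the boundary by one-endedness and a cohomological condition at infinity.

In \cite{BL20} they dropped the cohomological condition, restricted instead the way in which the surface subgroups meet, and obtained the following classification. The purpose of this paper is to give a simpler proof of it.

\begin{theorem}[Beeker--Lazarovich]\label{main thm}
Let $G$ be a one-ended hyperbolic group acting properly and cocompactly on a CAT(0) cube complex $X$. Suppose that the stabilizer of each hyperplane is virtually the fundamental group of a closed hyperbolic surface, and that the stabilizers of distinct hyperplanes have finite or virtually $\ZZ$ intersection. Then $\partial G$ is homeomorphic to $\Stwo$, to the Pontryagin sphere, or to the Pontryagin surface $\Pi(2)$.
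\end{theorem}

These three spaces are the \emph{trees of manifolds} $\cX(\Stwo)$, $\cX(\Ttwo)$ and $\cX(\RPtwo)$ of \cite{Jak,Sw1,Sw2}; see also \cite[\S2.3]{DLMR}. The space $\cX(M)$ is an inverse limit of connected sums of more and more copies of $M$. Its definition is recalled in Subsection \ref{sec: Jakobsche}.

The proof in \cite{BL20} draws finer and finer graphs in $\partial G$ along the limit circles of hyperplanes, and copies them onto closed surfaces. Its difficulty is that a complementary component of such a graph can have many boundary curves, which need not be embedded. This is what calls for the spaces of sides and the fat graphs of \cite{BL20}, for the case analysis of edge additions, for the repair of additions with the wrong twist, and for the extra handles that absorb unwanted curves.

We show that one boundary curve is always enough. Call a piece of $\partial G$ a \emph{tile} if its frontier is a single simple closed curve. Our main step, Lemma \ref{lem: cut}, says that a piece with connected interior, bounded by any finite number of disjoint curves, is the union of two tiles. The idea is to join two frontier curves by adding a chain of small caps \emph{modulo 2}. The whole rim of each cap then becomes part of the frontier, which stays connected if the crossings are resolved along an Euler tour. Once all the pieces are tiles, refining a tiling just replaces discs in a surface by surfaces with one boundary circle, and there is nothing to repair.

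Several ingredients are borrowed. From \cite{BL20} we keep the plan of refining alternately in $\partial G$ and in a model surface, the use of small circles to examine frontiers and to remove bad vertices (our Lemmas \ref{lem: faces} and \ref{lem: smoothing}), and a variant of the limit argument. The Euler tour argument of Lemma \ref{lem: Euler} is classical; see Kotzig \cite{Kot}. Continua that are partitioned by simple closed curves in the pattern of a surface were studied by Vobach \cite{Vob}; see also Anderson \cite{And}. No result of these papers is assumed. Besides standard facts on surfaces, hyperbolic groups and cube complexes, we quote only the theorem that $\cX(M)$ is well defined, which \cite{BL20} quotes too. In particular, we do not need the Bowditch--Swarup cut point theorem.

\section{A mosaic workshop}

Let $G$ and $X$ be as in Theorem \ref{main thm}, and give $\Xi=\partial G=\partial X$ a visual metric. It is an infinite compact space, and it is connected because $G$ is one-ended. We write $\Lambda Y\subseteq\Xi$ for the limit set of a subset $Y$ of $X$ or of $G$, and $\partial R$ for the frontier in $\Xi$ of a set $R\subseteq \Xi$.

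\subsection{The small cap lemmas}

\begin{definition}
Let $h$ be a closed halfspace of $X$, bounded by the hyperplane $\hat h$, and suppose that $\Lambda\hat h\subsetneq\Lambda h\subsetneq\Xi$. We call $B=\Lambda h$ a \emph{cap} and $\beta=\Lambda \hat h$ its \emph{rim}. An \emph{H-circle} is the rim of some cap. We say that $B$ is a cap \emph{around} $x$ if $x\in B\setminus\beta$. The rims of $B,B',B_j$ are always denoted by $\beta,\beta',\beta_j$.
\end{definition}

The next lemma contains all that we need from $G$ and $X$.

\begin{lemma}\label{lem: caps}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item H-circles are simple closed curves, and two distinct H-circles share at most two points.
\item If $B$ is a cap, then $B$ is closed, $B\setminus\beta$ is open, and $B^*=(\Xi\setminus B)\cup\beta$ is a cap with the same rim.
\item There are caps of arbitrarily small diameter around every point.
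\item $G$ permutes the caps. If $K\subsetneq \Xi$ is closed and $U\neq\emptyset$ is open, then $gK\subseteq U$ for some $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A hyperplane $\hat h$ is convex and its stabilizer $H$ acts on it cocompactly. So $H$ is quasiconvex and $\Lambda\hat h=\Lambda H$ is a circle. Quasiconvex subgroups satisfy $\Lambda H\cap\Lambda H'=\Lambda(H\cap H')$ \cite{GMRS}, and a virtually cyclic subgroup has at most two limit points.

(2) Let $h^*$ be the halfspace opposite to $h$. Then $\Lambda h\cup\Lambda h^*=\Xi$. Since $X$ is hyperbolic and every geodesic from $h$ to $h^*$ meets $\hat h$, we also have $\Lambda h\cap\Lambda h^*=\Lambda\hat h$.

(3) The geodesic ray $\rho$ from a vertex $o$ to a point $x\in\Xi$ crosses infinitely many hyperplanes $\hat h_n$. Let $h_n$ be the side of $\hat h_n$ not containing $o$. Then $x\in\Lambda h_n$. By local finiteness $d(o,h_n)\to\infty$, and so $\diam\Lambda h_n\to0$ by convexity. By hyperbolicity there is a constant $r$ such that $\rho$ eventually stays within $r$ of any hyperplane whose limit set contains $x$. Only boundedly many hyperplanes meet a ball of radius $r$, so $x\notin\Lambda\hat h_n$ for large $n$.

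(4) The first claim is clear. The pairs of fixed points of loxodromic elements are dense in $\Xi\times\Xi$ \cite[\S8.2]{Gro}. Take a high power of an element whose repelling point is outside $K$ and whose attracting point is in $U$.
\end{proof}

A cap $B$ is connected: $\beta$ is connected, and a relatively clopen subset of $B$ that misses $\beta$ is clopen in $\Xi$, hence empty. By (3), it follows that $\Xi$ is locally connected.

\begin{definition}
An \emph{arrangement} $\Gamma$ is a nonempty finite union of H-circles. Its \emph{vertices} are the points that lie on more than one of these circles. Its \emph{edges} are the components of $\Gamma$ with the vertices removed, and its \emph{faces} are the components of $\Xi\setminus\Gamma$.
\end{definition}

Each face is open, and its frontier is a nonempty subset of $\Gamma$. We allow tangencies, and any number of circles may pass through a vertex.

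Let $x\in\Gamma$. Take a cap $B$ around $x$ which contains no vertex other than $x$, meets only those circles of $\Gamma$ that pass through $x$, and contains none of them entirely. Each of these circles has to leave $B$ and return, and it meets $\beta$ at most twice. Hence $B\cap\Gamma$ is a star. It consists of arcs from $x$ to $\beta$, two for each circle, which we call \emph{legs}. The legs meet each other only at $x$, and meet $\beta$ only at their other endpoints, which we call \emph{tips}.

\begin{lemma}\label{lem: faces}
An arrangement $\Gamma$ is nowhere dense and has finitely many faces. Each edge lies in the frontier of exactly two faces, called its \emph{sides}, and misses the frontiers of the others. For every sufficiently small cap $B$ around a point $x\in\Gamma$:
\begin{enumerate}[label=(\alph*)]
\item every face that meets $B$ meets $\beta$ and has $x$ in its frontier;
\item at each tip, $\beta$ passes from one side of the edge containing that tip to the other.
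\end{enumerate}
\end{lemma}

\begin{proof}
Since $\beta\cap\Gamma$ is finite, $\Gamma$ is nowhere dense. The rest comes from the following observation.
\begin{quote}
$(*)$ If $U$ is a face and $x\in\partial U$, then for every sufficiently small cap $B$ around $x$, one of the arcs of $\beta\setminus\Gamma$ lies in $U$. The two tips at its ends lie in $\partial U$.
\end{quote}
Indeed, $U$ is connected and has points inside and outside $B$, so it meets $\beta$.

If $x$ lies on an edge $e$, there are just two tips, one in each direction from $x$ along $e$, and just two arcs. By $(*)$, the relatively closed set $e\cap\partial U$ accumulates at each of its points from both directions. So it is empty or all of $e$. Also by $(*)$, at most two faces have $e$ in their frontier, while the frontier of every face meets some edge. Thus there are finitely many faces, and (a) follows from $(*)$.

Now let $\alpha$ be a circle of $\Gamma$ through $x$, and apply the above to the arrangement $\alpha$. It has one edge, and it has at least two faces by Lemma \ref{lem: caps}(2). So it has exactly two faces, both with frontier $\alpha$, and by $(*)$ each contains one of the two arcs of $\beta\setminus\alpha$. Therefore the two arcs of $\beta\setminus\Gamma$ that end at a given tip lie in different faces of $\Gamma$. This proves (b), and shows that every edge has two sides.
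\end{proof}

\subsection{Piecewise hyperplane regions}

\begin{definition}
Color each face of an arrangement black or white. The closure of the union of the black faces is called a \emph{region}.
\end{definition}

For example, a cap is a region, and its frontier is its rim. Since arrangements are nowhere dense, a region does not change when circles are added to its arrangement and the new faces inherit their colors. So finitely many regions can always be defined by one arrangement. If $R$ and $R'$ are regions, then so are $R\cup R'$ and
\[
R-R'=\overline{R\setminus R'},\qquad R\wedge R'=R-(R-R'),\qquad R+R'=(R-R')\cup(R'-R).
\]
On the sets of black faces, these four operations are union, difference, intersection and sum modulo 2.

From now on, a \emph{small cap} around $x$ is one to which Lemma \ref{lem: faces} applies, for an arrangement $\Gamma$ defining the regions at hand. If $x\notin\Gamma$, it is one that misses $\Gamma$.

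\begin{lemma}\label{lem: frontier}
The frontier of a region $R$ is the closure of the union of the edges with one black and one white side. It is a finite graph in which every point has positive even degree. Moreover, $\partial(R+R')$ is the sum modulo 2 of the graphs $\partial R$ and $\partial R'$.
\end{lemma}

\begin{proof}
A point $x$ lies in $\partial R$ if and only if it lies in the frontiers of faces of both colors. By Lemma \ref{lem: faces}(a), this means that both colors occur on the rim of a small cap around $x$. The rim changes color an even number of times. By Lemma \ref{lem: faces}(b), it does so exactly at the tips that lie on edges with one black and one white side. This gives the first two claims, and the third follows from the first.
\end{proof}

Let $B$ be a small cap around $x\in\partial R$. The tips of the legs in $\partial R$ cut $\beta$ into closed arcs, which are alternately black and white. The black arcs make up $R\cap\beta$.

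\begin{lemma}[Smoothing a vertex]\label{lem: smoothing}
In this situation, $\partial(R-B)$ is obtained from $\partial R$ by replacing the legs with the black arcs, and $\partial(R\cup B)$ by replacing them with the white arcs. In both cases, the new frontier has degree 2 at each of its points in $B$. The frontier of $R\wedge B$ consists of the legs in $\partial R$ and the black arcs.
\end{lemma}

\begin{proof}
Add $\beta$ to the arrangement. An edge in $\beta$ has two sides of the same color, one inside $B$ and one outside. Any other edge has both sides inside $B$ or both outside. Now apply Lemma \ref{lem: frontier}.
\end{proof}

\begin{lemma}\label{lem: Euler}
If $x$ has degree 4 in $\partial R$, then at least one of $\partial(R-B)$ and $\partial(R\cup B)$ has the same number of components as $\partial R$.
\end{lemma}

\begin{proof}
Let $K$ be the component of $\partial R$ containing $x$, and let $t_1,\dots,t_4$ be its tips, in their order along $\beta$. They are the only points of odd degree of the graph $K_0=K\setminus\interior B$. Each component of $K_0$ contains one of them, and hence at least two. If $K_0$ is connected, either choice works. Otherwise $K_0$ has two components with two tips each, so one of $t_2,t_4$ is not in the component of $t_1$. Make the choice that joins this tip to $t_1$.
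\end{proof}

\subsection{Cutting a region in two}

\begin{definition}
A region is \emph{smooth} if its frontier has degree 2 everywhere, that is, if the frontier is a disjoint union of simple closed curves. It is a \emph{tile} if its frontier is one simple closed curve.
\end{definition}

Tiles are connected, for the same reason that caps are.

\begin{lemma}[Joining two curves]\label{lem: join}
Let $N$ be a smooth region, and let $W\subsetneq\Xi$ be a connected open set that meets at least two components of $\partial N$. Then there is a smooth region which agrees with $N$ outside $W$ and whose frontier has one component fewer.
\end{lemma}

\begin{proof}
Around each point of $W$ choose a small cap contained in $W$. Such a cap either misses $\partial N$, or meets it in an arc that has exactly its endpoints on the rim. As $W$ is connected, there is a sequence $B_1,\dots,B_m$ of these caps in which consecutive caps meet, and $B_1$ and $B_m$ meet different components of $\partial N$. Take a shortest such sequence. Then non-consecutive caps are disjoint, $B_2,\dots,B_{m-1}$ miss $\partial N$, and no cap of the sequence contains another.

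We claim that consecutive caps $B,B'$ have distinct rims that intersect. The connected set $B$ meets $B'$ and is not contained in it, so it meets $\beta'$. Likewise $B'$ meets $\beta$. If the rims were disjoint, each would therefore lie in the interior of the other cap, and $B\cup B'$ would be clopen. If the rims were equal, we would have $B'=B^*$. In both cases $B\cup B'=\Xi$, contrary to $W\ne\Xi$.

Now consider $N'=N+B_1+\dots+B_m$. The graphs $\partial N,\beta_1,\dots,\beta_m$ have finite pairwise intersections, so by Lemma \ref{lem: frontier}
\[
\partial N'=\partial N\cup\beta_1\cup\dots\cup\beta_m .
\]
This graph has one component fewer than $\partial N$. No point lies on three of $\partial N,\beta_1,\dots,\beta_m$, so all degrees are 2 or 4. The points of degree 4 lie in $W$. Remove them one at a time by Lemma \ref{lem: Euler}, using caps contained in $W$.
\end{proof}

\begin{lemma}[Two tiles suffice]\label{lem: cut}
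A smooth region $R\neq\emptyset,\Xi$ with connected interior is the union of two tiles with disjoint interiors.

Every tile $R$ is such a region. In that case the two tiles have frontiers $J\cup\gamma$ and $J'\cup\gamma$, where $\gamma$ is an arc that meets $\partial R$ only at its endpoints, and these cut $\partial R$ into the arcs $J$ and $J'$. The endpoints can be taken arbitrarily close to any two given distinct points of $\partial R$.
\end{lemma}

\begin{proof}
Choose a closed arc $I_i$ in each component $C_i$ of $\partial R$. Cover $\bigcup I_i$ by the interiors of finitely many small caps around its points. Each of them meets $\partial R$ in a short arc. Let $E$ be the union of these caps, and put $N=R\wedge E$. Then
\begin{equation}\label{eq: trace}
N\subseteq R,\quad\text{and $N\cap C_i$ is an arc $J_i$ for each $i$.}
\end{equation}
The endpoints of $J_i$ are as close as we like to those of $I_i$. Near an interior point of $J_i$ the regions $N$ and $R$ coincide. So a point of $\partial N$ of degree more than 2 lies in $\interior R$ or is an endpoint of some $J_i$. Subtract from $N$ disjoint small caps around these points. By Lemma \ref{lem: smoothing} this makes $N$ smooth, and at worst it shortens the arcs $J_i$ slightly.

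Since $\bigcup J_i$ contains no circle, \eqref{eq: trace} implies that every component of $\partial N$ meets $\interior R$. So as long as $\partial N$ is disconnected we can apply Lemma \ref{lem: join} with $W=\interior R$, and this preserves \eqref{eq: trace} and the arcs $J_i$. In the end $N$ is a tile, and the curve $\partial N$ meets $\partial R$ exactly in the arcs $J_i$. By Lemma \ref{lem: frontier}, the frontier of $R-N=R+N$ is obtained from this curve by replacing each $J_i$ with the complementary arc of $C_i$. The result is again a simple closed curve, so $R-N$ is a tile too.

When $R$ is a tile, this construction gives the stated arc $\gamma=\overline{\partial N\setminus J_1}$, and it only remains to see that $\interior R$ is connected. The closure of a component of $\interior R$ is a region whose frontier is a nonempty subset of the circle $\partial R$. By Lemma \ref{lem: frontier} this frontier is the whole circle. An edge in $\partial R$ has only one black side, so there is only one component.
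\end{proof}

\subsection{Mosaics and their surfaces}

\begin{definition}
A \emph{mosaic} of a region $R$ is a finite set $\cP$ of tiles with disjoint interiors whose union is $R$. Its \emph{skeleton} is the finite graph $\bigcup_{T\in\cP}\partial T$. Let $S(\cP)$ be the space obtained from the skeleton by attaching a disc along $\partial T$ for each $T\in\cP$. This closed disc $\sigma_T$ is the \emph{cell} of $T$.
\end{definition}

A region is the closure of its interior, so two tiles of a mosaic meet only along their frontiers. Hence they meet if and only if their cells do.

\begin{lemma}\label{lem: surface}
If $\cP$ is a mosaic of a tile $D$, then $S(\cP)$ is a compact connected surface whose boundary is the circle $\partial D$.
\end{lemma}

\begin{proof}
The skeleton contains $\partial D$. Let $x$ be a point of the skeleton and let $B$ be a small cap around it. The link of $x$ in $S(\cP)$ has a vertex for each leg in the skeleton. For each tile $T$ containing $x$ it has an edge, which joins the two legs in $\partial T$. On the other hand, $T\cap\beta$ is an arc joining the tips of these same two legs. These arcs meet only at their endpoints, and their union is $D\cap\beta$. So the link is homeomorphic to $D\cap\beta$, which is a circle if $x\notin\partial D$ and an arc if $x\in\partial D$. Finally, $S(\cP)$ is connected because $D$ is.
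\end{proof}

\section{Proof of the main theorem}

\subsection{The limit argument and plan of proof}

The \emph{mesh} of a finite family of sets in a metric space is the largest of their diameters.

\begin{lemma}\label{lem: limit}
Let $\cQ_n$ and $\hat\cQ_n$, $n\ge1$, be finite covers of compact metric spaces $Y$ and $\hat Y$ by nonempty closed sets, with meshes tending to 0. Suppose that there are bijections $T\mapsto\hat T$ from $\cQ_n$ to $\hat\cQ_n$ such that:
\begin{enumerate}[label=(\arabic*)]
\item two members of $\cQ_n$ meet if and only if the corresponding members of $\hat\cQ_n$ do;
\item each $T\in\cQ_n$ is the union of some $T_1,\dots,T_k\in\cQ_{n+1}$, called its children, and $\hat T=\hat T_1\cup\dots\cup\hat T_k$.
\end{enumerate}
Then $Y$ and $\hat Y$ are homeomorphic.
\end{lemma}

\begin{proof}
A sequence of sets $T_n\in\cQ_n$, each a child of the one before, determines points $y\in\bigcap T_n$ and $\hat y\in\bigcap\hat T_n$. By (2), all points of $Y$ and of $\hat Y$ arise in this way. Suppose that two sequences give points $y,z$ that are closer than any two disjoint members of $\cQ_n$. Then their $n$-th terms meet, so $d(\hat y,\hat z)\le2\mesh\hat\cQ_n$ by (1). Thus $y\mapsto\hat y$ is well defined and continuous. By symmetry, so is $\hat y\mapsto y$.
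\end{proof}

We will apply this lemma to a sequence of mosaics of $\Xi$ and to the inverse limit of their surfaces. For this, the tiles must become small in $\Xi$ and the cells must become small in the surfaces. The next two subsections deduce both from Lemma \ref{lem: cut}.

\subsection{How to make the tiles small}

\begin{lemma}\label{lem: small tiles}
Every smooth region $R$ has mosaics of arbitrarily small mesh.
\end{lemma}

\begin{proof}
Let $0<\epsilon<\diam\Xi$. Cover $\Xi$ by finitely many caps of diameter less than $\epsilon$, and add their rims to an arrangement defining $R$. Now each face lies in one of these caps. Choose disjoint small caps $B_v$, of diameter less than $\epsilon$, around the vertices $v$ of the arrangement. Then $R$ is the union of the regions
\[
R\wedge B_v\quad(v\text{ a vertex}),\qquad \overline U-\textstyle\bigcup_vB_v\quad(U\text{ a face in }R).
\]
They have disjoint interiors and diameter less than $\epsilon$, and they are smooth by Lemma \ref{lem: smoothing}.

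Let $P$ be one of them. Each component $W$ of $\interior P$ contains a face of an arrangement defining $P$, so there are finitely many. The closure $\overline W$ is a region with connected interior, and it is smooth by Lemma \ref{lem: frontier}, since $\partial\overline W\subseteq\partial P$. Cut each $\overline W$ into two tiles by Lemma \ref{lem: cut}.
\end{proof}

The three cases of Theorem \ref{main thm} are distinguished as follows. Consider the surfaces $S(\cP)$ of all mosaics $\cP$ of all tiles, and put
\[
M=\begin{cases}
\Stwo&\text{if they are all discs,}\\
\Ttwo&\text{if they are all orientable, but not all discs,}\\
\RPtwo&\text{if one of them is non-orientable.}
\end{cases}
\]

\begin{lemma}\label{lem: copies of M}
Every tile $D$ has mosaics $\cP$ of arbitrarily small mesh such that $S(\cP)$ is the connected sum of a disc and one or more copies of $M$.
\end{lemma}

\begin{proof}
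For $M=\Stwo$ this is Lemma \ref{lem: small tiles}. Otherwise, take a mosaic $\cP_0$ of a tile $D_0$ whose surface has positive genus (if $M=\Ttwo$) or is non-orientable (if $M=\RPtwo$). By Lemma \ref{lem: caps}(4) there is a translate $gD_0\subseteq\interior D$ of arbitrarily small diameter. The region $D-gD_0$ is smooth, so it has a mosaic of small mesh. Together with $g\cP_0$ this forms a mosaic $\cP$ of $D$, and $S(\cP)$ contains a copy of $S(\cP_0)$. The claim follows from Lemma \ref{lem: surface} and the classification of surfaces.
\end{proof}

\subsection{How to make the cells small}

\begin{lemma}\label{lem: small cells}
Let $D$ be a tile, let $\sigma$ be a closed disc with a compatible metric whose boundary is identified with $\partial D$, and let $\delta>0$. Then there are a mosaic $\cQ$ of $D$ and a homeomorphism $S(\cQ)\to\sigma$ which is the identity on $\partial D$ and takes each cell to a set of diameter less than $\delta$.
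\end{lemma}

\begin{proof}
By uniform continuity we may assume that $\sigma$ is a convex subset of the Euclidean plane. The vertical line that halves the width of $\sigma$ meets its boundary in two points. By Lemma \ref{lem: cut}, cut $D$ into two tiles along an arc $\gamma$ with endpoints near these two points. If they are near enough, the chord between them divides $\sigma$ into two convex discs, each at most $2/3$ as wide as $\sigma$. Identify $\gamma$ with this chord.

Now the frontier of each of the two tiles is identified with the boundary of a convex disc, so we can repeat the step in each. Alternate vertical and horizontal cuts until all the discs have diameter less than $\delta$. The skeleton of the resulting mosaic is identified with the union of the boundary of $\sigma$ and the chords. Extend this identification over each cell.
\end{proof}

\subsection{Which space have we tiled?}\label{sec: Jakobsche}

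We recall Jakobsche's construction \cite{Jak} in the form given to it by Świątkowski.

\begin{definition}\label{def: Jakobsche}
Let $M$ be $\Stwo$, $\Ttwo$ or $\RPtwo$. A \emph{Jakobsche sequence} for $M$ consists of closed surfaces $\Omega_n$, continuous surjections $\phi_n\colon\Omega_{n+1}\to\Omega_n$, and nonempty finite families $\cD_n$ of disjoint closed discs in $\Omega_n$, for $n\ge1$, such that:
\begin{enumerate}[label=(J\arabic*)]
\item\label{J1} $\Omega_1\cong\Stwo$;
\item\label{J2} $\phi_n$ is a homeomorphism over the complement of the interiors of the discs in $\cD_n$, and the preimage of each of these discs is a copy of $M$ with the interior of a disc removed;
\item\label{J3} for $m>n$, the images in $\Omega_n$ of the discs in $\cD_m$ miss the boundaries of the discs in $\cD_n$;
\item\label{J4} for each $n$, the images in $\Omega_n$ of the discs in $\bigcup_{m\ge n}\cD_m$ have dense union, and their diameters tend to 0.
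\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Definition 1.1 and Theorem 1.3]{Sw2}}]\label{thm: Jakobsche}
Any two Jakobsche sequences for $M$ have homeomorphic inverse limits.
\end{theorem}

This limit is the space $\cX(M)$. Thus $\cX(\Ttwo)$ is the Pontryagin sphere and $\cX(\RPtwo)$ is $\Pi(2)$. Also $\cX(\Stwo)\cong\Stwo$, since for $M=\Stwo$ all the $\phi_n$ can be taken to be homeomorphisms.

\begin{remark}
In \cite{Sw2} the sequence starts with $M$ rather than $\Stwo$. To match this, replace $\Omega_1$ by the surface in which just one of the connected sums indexed by $\cD_1$ has been performed. The conditions on collars and orientations in \cite{Sw2} are automatic here, since discs in surfaces are collared and $\Stwo$ and $\Ttwo$ have orientation-reversing homeomorphisms.
\end{remark}

\subsection{Proof of Theorem \ref{main thm}}

Let $M$ be as in Lemma \ref{lem: copies of M}. We construct mosaics $\cP_1,\cQ_1,\cP_2,\cQ_2,\dots$ of $\Xi$, each subdividing the one before, and a Jakobsche sequence for $M$ with $\Omega_n=S(\cP_n)=S(\cQ_n)$. Each $\Omega_n$ is given a compatible metric when it is built.

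Start with $\cP_1=\{B,B^*\}$ for some cap $B$. Then $\Omega_1=S(\cP_1)$ is a sphere, as \ref{J1} requires. Suppose that we have $\cP_n$, the closed surface $\Omega_n=S(\cP_n)$, and $\phi_i,\cD_i$ for $i<n$.

\paragraph{Step 1. Small cells.}
Apply Lemma \ref{lem: small cells} to each tile of $\cP_n$ and its cell. This gives a mosaic $\cQ_n$ of $\Xi$ and an identification $S(\cQ_n)=\Omega_n$. Take $\delta$ so small that
\begin{equation}\label{eq: small}
\text{the image of each cell of $\cQ_n$ in each of $\Omega_1,\dots,\Omega_n$ has diameter $<1/n$.}
\end{equation}

\paragraph{Step 2. Small tiles.}
For each $T\in\cQ_n$, Lemma \ref{lem: copies of M} gives a mosaic $\cP_T$ of $T$, of mesh less than $1/n$, such that $S(\cP_T)$ is the connected sum of a disc and $k_T\ge1$ copies of $M$. Put $\cP_{n+1}=\bigcup_T\cP_T$. Then $\Omega_{n+1}=S(\cP_{n+1})$ is the closed surface obtained from $\Omega_n$ by replacing each cell $\sigma_T$ with $S(\cP_T)$.

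Choose $k_T$ disjoint closed discs in the interior of each $\sigma_T$, and let $\cD_n$ be the family of all these discs. We choose them away from the preimages in $\Omega_n$ of the boundaries of the discs in $\cD_1,\dots,\cD_{n-1}$. This is possible because, by \ref{J2} and \ref{J3} for the earlier stages, these preimages are finitely many simple closed curves. So \ref{J3} continues to hold.

The connected sum decomposition gives a surjection $S(\cP_T)\to\sigma_T$ which is the identity on $\partial T$, is a homeomorphism over the complement of the interiors of the $k_T$ discs, and has a copy of $M$ with one hole over each disc. These maps together define $\phi_n$. It satisfies \ref{J2}, and
\begin{equation}\label{eq: preimage}
\phi_n^{-1}(\sigma_T)=S(\cP_T)\qquad\text{for all }T\in\cQ_n .
\end{equation}

\paragraph{The limit.}
Each disc in $\cD_m$ lies in a cell of $\cQ_m$, and each cell of $\cQ_m$ contains such a disc. So \eqref{eq: small} implies \ref{J4}, and by Theorem \ref{thm: Jakobsche} the space $\Omega=\varprojlim\Omega_n$ is $\cX(M)$.

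For $T\in\cQ_n$, let $\hat T\subseteq\Omega$ be the preimage of $\sigma_T$ under the surjection $\Omega\to\Omega_n$. These sets form a closed cover $\hat\cQ_n$ of $\Omega$. We have $\mesh\hat\cQ_n\to0$ by \eqref{eq: small}, and $\mesh\cQ_n\to0$ by Step 2. Condition (1) of Lemma \ref{lem: limit} holds because two tiles meet exactly when their cells do. For condition (2), let the children of $T$ be the tiles of $\cQ_{n+1}$ that it contains. The union of their cells is $S(\cP_T)$, so the condition follows from \eqref{eq: preimage}. Hence $\partial G=\Xi\cong\Omega\cong\cX(M)$, which is $\Stwo$, the Pontryagin sphere or $\Pi(2)$. \qed

\end{document}
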